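\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pvar}{p\text{-var}}
\DeclareMathOperator{\trace}{trace}

\title{Sharp spatial regularity for linear parabolic rough partial differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how smooth the coefficients of a linear, possibly degenerate, parabolic rough partial differential equation must be for the solution to be of class $\cC^\kappa$ in space, for any real $\kappa\ge1$. The driver is a weakly geometric $p$-rough path with arbitrary $p>1$. The terminal value and the coefficients of the second order operator need $\kappa$ derivatives, and the coefficients of the rough term need exactly $\kappa+p-1$. The bound on the solution is exponential in the accumulated local $p$-variation of the driver. Counterexamples show that these exponents and the exponential growth are optimal. As applications we obtain existence and uniqueness of regular solutions and a convergence rate for regression Monte Carlo.
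\end{abstract}

\maketitle

\section{Introduction}

This paper is about the terminal value problem on $[0,T]\times\R^n$
\begin{equation}\label{eq:rpde}
-du=Lu\,dt+\sum_{i=1}^d\Gamma_iu\,d\bW^i,\qquad u(T,\cdot)=g,
\end{equation}
in which $\bW$ is a deterministic rough path of finite $p$-variation and
\[
Lf=\tfrac12\trace(\sigma\sigma^\top D^2f)+b\cdot\nabla f+cf,\qquad
\Gamma_if=\beta_i\cdot\nabla f+\gamma_if.
\]
No ellipticity is assumed. The smoothness of $u(t,\cdot)$ decides how well $u$ can be approximated by finitely many basis functions, and whether it solves \eqref{eq:rpde} pointwise. For a smooth driver, data with $k$ derivatives give a solution with $k$ derivatives. We show that a rough driver costs exactly $p-1$ further derivatives of $\beta$ and $\gamma$, and none of $b$, $\sigma$, $c$ or $g$.

\subsection{Literature review}

Diehl, Oberhauser and Riedel \cite{DOR} and Diehl, Friz and Stannat \cite{DFS} solved \eqref{eq:rpde} for $p<3$ by a Feynman--Kac formula, using a joint lift of $\bW$ and a Brownian motion. Our starting point is the work of Bayer, Belomestny, Redmann, Riedel and Schoenmakers \cite{BBRRS}. They extended the integrability estimates of Cass, Litterer and Lyons \cite{CLL} to higher derivatives of flows. For $\alpha$-H\"older drivers with $1/3<\alpha\le1/2$ they deduced that $u(t,\cdot)$ has $k$ derivatives if $\sigma\in\cC^{k+3}$ and $b,\beta,c,\gamma\in\cC^{k+2}$; see \cite[Theorem 1.1, Corollary 3.3]{BBRRS} and Remark~\ref{rem:gamma} below.

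The rough stochastic differential equations of Friz, Hocquet and L\^e \cite{FHL} allow Lipschitz $b$ and $\sigma$; see also \cite{DFP} for recent developments. On this basis Bugini, Friz and Stannat \cite{BFS} proved differentiability with respect to parameters, and well-posedness of \eqref{eq:rpde} for $b,\sigma,c,g\in\cC^3$ and $\beta,\gamma\in\cC^5$. This is the closest result known to us. It is again restricted to $\alpha>1/3$, but unlike ours it allows time dependent coefficients.

For general $p$, second order equations have been treated by a flow transformation, which costs additional derivatives: Caruana and Friz \cite{CF} ask for more than $p+3$ derivatives of $\beta$. For pure transport equations, Bellingeri, Djurdjevac, Friz and Tapia \cite{BDFT} obtain regular solutions with $2\lfloor p\rfloor+1$ derivatives. The classical condition for a rough differential equation to have a $\cC^k$ flow is that the vector fields have strictly more than $k+p-1$ derivatives \cite[Section 11.2]{FV}. Fractional orders are studied in \cite{CL}, and Davie \cite{Dav} identified the threshold for uniqueness. For uniformly elliptic $L$ one can exploit parabolic smoothing and work with much rougher coefficients \cite{HH,BCLL}. That mechanism is not available here.

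Several of our tools come from elsewhere. The combination of sewing with smoothing operators in Lemma~\ref{lem:sewing} is due to Bailleul and Gubinelli \cite{BG} and Deya, Gubinelli, Hofmanov\'a and Tindel \cite{DGHT}; see \cite{NV} for higher order drivers. The splitting into conditional means and martingale differences in Lemma~\ref{lem:young} is the idea behind L\^e's stochastic sewing lemma \cite{Le}. For smooth coefficients we use the flow transformation of \cite{CF,CDFO}. Small repeated loops are a known source of counterexamples, see \cite{FO} and the references there.

\subsection{Outline of the paper and main results}

Let $\cC^\kappa$ be the space of functions with bounded continuous derivatives up to order $\lfloor\kappa\rfloor$, the highest ones being $(\kappa-\lfloor\kappa\rfloor)$-H\"older if $\kappa\notin\N_0$. To allow exponential growth, put $\varpi(x)=\exp\sqrt{1+|x|^2}$ and $\|g\|_{\cC^\kappa_\zeta}=\|\varpi^{-\zeta}g\|_{\cC^\kappa}$. We measure $\beta$ and $\gamma$ in the Besov spaces
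\[
\cB^\kappa=\begin{cases}B^{\kappa+p-1}_{\infty,\infty},&\kappa\notin\N_0,\\[2pt]
B^{\kappa+p-1}_{\infty,1},&\kappa\in\N_0.\end{cases}
\]
Thus $\cB^\kappa$ contains $\cC^s$ for every $s>\kappa+p-1$, and it contains $\cC^{\kappa+p-1}$ if $\kappa\notin\N_0$. The Feynman--Kac solution $u$ is defined in Section~\ref{sec:repr}, where we also recall the quantity $N(\bW;[t,T])\le\|\bW\|^p_{\pvar;[t,T]}$ of \cite{CLL}. In Section~\ref{sec:reg} we prove the following.

\begin{theorem}\label{thm:main}
Let $p>1$, $\kappa\ge1$ and $\zeta\ge0$ be real. Suppose that $b,\sigma,c\in\cC^\kappa$ and $\beta,\gamma\in\cB^\kappa$, with norms at most $K$. Then, for every continuous weakly geometric $p$-rough path $\bW$ and every $g\in\cC^\kappa_\zeta$, we have $u(t,\cdot)\in\cC^\kappa_\zeta$ and
\begin{equation}\label{eq:main}
\|u(t,\cdot)\|_{\cC^\kappa_\zeta}\le\exp\Big(C\big(1+T-t+N(\bW;[t,T])\big)\Big)\,\|g\|_{\cC^\kappa_\zeta}.
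\end{equation}
The constant $C$ depends only on $p,\kappa,\zeta,K$ and the dimensions. The same holds for $0\le\kappa<1$ if in addition $\|b\|_{\cC^1},\|\sigma\|_{\cC^1},\|\beta\|_{\cB^1}\le K$.
\end{theorem}

The proof reduces everything to a moment bound for linear equations along the underlying diffusion, with rough coefficients in the critical space $\cB^0$ (Theorem~\ref{thm:moments}). No joint lift and no Gaussian concentration is needed.

In Section~\ref{sec:sharp} we test the theorem on two models with $T=1$, $d=2$, $L=0$ and a function $f\in\cB^0(\R)$, which plays the role of $\gamma$ in the first and of $\beta$ in the second:
\begin{align}
&n=1,\quad\Gamma_1=\partial_x,\quad\Gamma_2=f(x),\quad g=1;\tag{I}\\
&n=2,\quad\Gamma_1=\partial_1,\quad\Gamma_2=f(x_1)\partial_2,\quad g=\sin x_2.\tag{II}
\end{align}

\begin{theorem}\label{thm:sharp}
Let $p>1$ and $\kappa\ge1$.
\begin{enumerate}
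\item[(i)] If, in either model, $\|u(0,\cdot)\|_{\cC^\kappa}$ is bounded on bounded sets of weakly geometric $1/p$-H\"older rough paths, then $f\in B^{\kappa+p-1}_{\infty,\infty}$.
\item[(ii)] There are a weakly geometric $1/p$-H\"older rough path and a function $f$ for which $u(0,\cdot)$ fails to be locally $\cC^\kappa$ in both models. Here $f\in\cC^s$ for all $s<\kappa+p-1$, and if $\kappa\in\N$, then $f\in B^{\kappa+p-1}_{\infty,q}$ for all $q>1$.
\item[(iii)] In model \textup{(I)} with $f=\cos$ there is, for every $\nu\in\N$, a driver with $N(\bW;[0,1])\le C\nu$ and $\|u(0,\cdot)\|_\infty\ge\exp(\nu)$.
\end{enumerate}
\end{theorem}

So for $\kappa\notin\N$ the condition $f\in\cB^\kappa$ is necessary and sufficient in these models, for each individual $f$. For $\kappa\in\N$ it is optimal within the scale $B^s_{\infty,q}$. The conditions on $b,\sigma,c,g$ cannot be weakened even if $\Gamma=0$ (Remark~\ref{rem:ito}). We make no optimality claim for $\kappa<1$.

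If $\kappa>p\vee2$, then $u$ is the unique regular solution of \eqref{eq:rpde}, see Theorem~\ref{thm:wellposed}. For $p\ge2$ this requires $p+\eps$ derivatives of $b,\sigma,c,g$ and $2p-1+\eps$ derivatives of $\beta,\gamma$. For a Brownian trajectory these numbers are $2+\eps$ and $3+\eps$, compared with $3$ and $5$ in \cite{BFS}. Section~\ref{sec:regression} gives the resulting rate for regression.

\section{Stochastic representation}\label{sec:repr}

Fix $p>1$ and put $\ell=\lfloor p\rfloor$. For a word $w=i_1\cdots i_k$ of length $|w|=k\le\ell$, let $\bW^w_{s,t}$ be the corresponding iterated integral and $\Gamma_w=\Gamma_{i_1}\cdots\Gamma_{i_k}$. With the homogeneous $p$-variation norm of \cite{FV}, the function
\[
\omega(s,t)=t-s+\|\bW\|^p_{\pvar;[s,t]}
\]
is continuous and superadditive, and $|\bW^w_{s,t}|\lesssim\omega(s,t)^{|w|/p}$. We often use that an interval with $\omega(s,t)\ge h$ can be cut into at most $2\omega(s,t)/h$ intervals on which $\omega\le h$. If $[t,T]$ is cut, from left to right, whenever the $p$-variation since the last cut reaches $1$, then $N(\bW;[t,T])$ is the number of interior cuts.

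An \emph{approximating sequence} for $\bW$ is a sequence of continuous, piecewise smooth paths $W^\nu$ whose step-$\ell$ lifts $\bW^\nu$ converge uniformly to $\bW$ and are bounded in $p$-variation. On any given interval there is one with $\|\bW^\nu\|_{\pvar}\lesssim1+\|\bW\|_{\pvar}$, see \cite[Chapter 8]{FV}.

For function spaces we refer to \cite{Tri}. If $f=\sum_{j\ge0}f_j$ is the Littlewood--Paley decomposition, the norm of $B^s_{\infty,q}$ is the $l^q$ norm of $(2^{js}\|f_j\|_\infty)_j$. We write $\cB=\cB^0=B^{p-1}_{\infty,1}$. This is an algebra, and it contains the space $\cC^\infty$ of smooth functions that are bounded with all their derivatives. Moreover $\cB\subset\cC^{p-1}$, $\cB^1\subset\cC^p$, and differentiation maps $\cB^{\kappa+1}$ to $\cB^\kappa$. For $0<\eps\le1$ let $S_\eps$ be convolution at scale $\eps$ with a Schwartz function whose Fourier transform has compact support and equals $1$ near $0$. These operators are uniformly bounded on $\cC^\kappa$ and $\cB^\kappa$, and $S_\eps f\to f$ in $\cB^k$ for $f\in\cB^k$, $k\in\N_0$. Repeated indices are summed, and $\|\cdot\|_q$ with $q<\infty$ is the norm of $L^q(\Omega)$.

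Our standing assumption, which holds in Theorem~\ref{thm:main}, is
\begin{equation}\label{eq:H}
b,\sigma\in\cC^1,\qquad\beta\in\cB^1,\qquad c\in\cC^0,\qquad\gamma\in\cB^0.
\end{equation}
Let $B$ be an $m$-dimensional Brownian motion and $\sigma_1,\dots,\sigma_m$ the columns of $\sigma$. For piecewise smooth $W$, It\^o's theory defines $(X,Y)=(X^{t,x},Y^{t,x})$ by
\begin{align}
dX_r&=b(X_r)\,dr+\sigma_j(X_r)\,dB^j_r+\beta_i(X_r)\,dW^i_r,\qquad X_t=x,\label{eq:sde}\\
Y_r&=\exp\Big(\int_t^rc(X_s)\,ds+\int_t^r\gamma_i(X_s)\,dW^i_s\Big).\notag
\end{align}

\begin{theorem}\label{thm:construction}
Assume \eqref{eq:H} and fix $t\le r$ and $x$. Along every approximating sequence $(W^\nu)$ for $\bW$, the variables $(X_r,Y_r)$ converge in $L^q$ for all $q<\infty$. The limit does not depend on the sequence, and it is unchanged if $S_{1/\nu}$ is applied to all coefficients at stage $\nu$.
\end{theorem}

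We keep the notation $(X,Y)$ for the limit, and define
\[
P_{t,r}g(x)=E\big[g(X^{t,x}_r)Y^{t,x}_r\big],\qquad u(t,\cdot)=P_{t,T}g.
\]

\begin{remark}
The processes of \cite{DOR,DFS,FHL} are continuous in $\bW$ and agree with It\^o's for smooth drivers. Hence $u$ is the function studied in \cite{DFS,BBRRS,BFS} whenever their assumptions and ours both hold.
\end{remark}

The function $u$ also has an intrinsic description by a local expansion, in the manner of \cite{Dav,BDFT}.

\begin{theorem}\label{thm:wellposed}
Let $\kappa>p\vee2$, $b,\sigma,c,g\in\cC^\kappa$ and $\beta,\gamma\in\cB^\kappa$. Then $t\mapsto u(t,\cdot)$ is the only bounded map $v\colon[0,T]\to\cC^\kappa$ with $v_T=g$ and
\begin{equation}\label{eq:davie}
\Big\|v_s-v_t-(t-s)Lv_t-\sum_{1\le|w|\le\ell}\bW^w_{s,t}\Gamma_wv_t\Big\|_\infty=o(\omega(s,t)),
\end{equation}
uniformly as $t-s\downarrow0$.
\end{theorem}

Both theorems are proved in the next section.

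\section{Regularity of the solution}\label{sec:reg}

\subsection{Moments of linear equations}

In this subsection $W$ is piecewise smooth and all coefficients belong to $\cC^\infty$. Thus all equations are classical, and only the constants are at issue.

For a tuple $\bA=(A_0,\dots,A_m,F_1,\dots,F_d)$ of matrix valued functions on $\R^n$ and $0\le\theta<1$, write
\begin{gather*}
d\bA(X)=A_0(X_r)\,dr+\sum_{j=1}^mA_j(X_r)\,dB^j_r+\sum_{i=1}^dF_i(X_r)\,dW^i_r,\\
[\bA]_\theta=\sum_{j=0}^m\|A_j\|_{\cC^\theta}+\sum_{i=1}^d\|F_i\|_{\cB^\theta}.
\end{gather*}
If the matrices are of size $e\times e$, let $M=M[\bA]$ solve
\[
dM=M\,d\bA(X),\qquad M_t=\mathrm{Id},
\]
where $X$ solves \eqref{eq:sde}. The following estimate is the core of the paper. It is proved in Appendix~\ref{app}.

\begin{theorem}\label{thm:moments}
Suppose that $\|b\|_{\cC^1}$, $\|\sigma\|_{\cC^1}$, $\|\beta\|_{\cB^1}$, $[\bA]_0$ and $\omega(t,T)$ are at most $K$, and let $q<\infty$. Then $\|M_r\|_q\le C$ for all $r\in[t,T]$ and $x\in\R^n$, where $C$ depends only on $p,q,K$ and the dimensions.
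\end{theorem}

Since the size of the matrices is arbitrary, this bound implies stability estimates.

\begin{lemma}\label{lem:stab}
Let the assumptions of Theorem~\ref{thm:moments} hold for $(b,\sigma,\beta)$, $(\tilde b,\tilde\sigma,\tilde\beta)$, $\bA$ and $\bA'$. Let $\tilde X$ and $\tilde M$ correspond to $(\tilde x,\tilde b,\tilde\sigma,\tilde\beta)$, and put
\[
\eta=|x-\tilde x|+\|b-\tilde b\|_\infty+\|\sigma-\tilde\sigma\|_\infty+\|\beta-\tilde\beta\|_{\cB}.
\]
Then, for $\zeta\ge0$ and $r\in[t,T]$, with constants depending only on $p,q,\zeta,K$ and the dimensions,
\begin{enumerate}
\item[(a)] $\|\varpi^\zeta(X_r)\|_q\lesssim\varpi^\zeta(x)$;
\item[(b)] $\|M_r[\bA]-M_r[\bA']\|_q\lesssim\varpi^\zeta(x)\,[\varpi^{-\zeta}(\bA-\bA')]_0$;
\item[(c)] $\|X_r-\tilde X_r\|_q\lesssim\eta$ and $\|M_r[\bA]-\tilde M_r[\bA]\|_q\lesssim\eta\,[\nabla\bA]_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
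Call a process $V$ \emph{admissible} if its entries, arranged in a row, solve an equation $dV=V\,d\mathbf G(X)$ with deterministic $V_t$ and $|V_t|+[\mathbf G]_0\lesssim1$. Theorem~\ref{thm:moments} then gives $\|V_r\|_q\lesssim1$. By It\^o's product rule, the tensor product of two admissible processes is admissible. Moreover, if $V$ is admissible and
\[
dV'=V'\,d\mathbf G'(X)+V\,d\mathbf G''(X),\qquad V'_t=0,\qquad[\mathbf G']_0+[\mathbf G'']_0\lesssim1,
\]
then $(V,V')$ solves a block triangular system and is admissible.

(a) For every real $\zeta$ and every multi-index $a$ we have $\varpi^{-\zeta}\partial^a\varpi^\zeta\in\cC^\infty$. By It\^o's formula, $\varpi^\zeta(X)/\varpi^\zeta(x)$ is therefore admissible.

(b) Let $\mathbf a=(a_0,\dots,a_m,f_1,\dots,f_d)$ be the coefficients of the linear equation for $\varpi^{-\zeta}(X)$. Put $\eta'=[\varpi^{-\zeta}(\bA-\bA')]_0$ and $\mathbf G=\varpi^{-\zeta}(\bA-\bA')/\eta'$, and let $G_j$ be the $dB^j$-coefficient of $\mathbf G$. The process $D=\varpi^{-\zeta}(X)(M[\bA]-M[\bA'])/\eta'$ starts at $0$ and solves
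\[
dD=D\,\big(d\bA+d\mathbf a+a_jA_j\,dr\big)(X)+M[\bA']\,\big(d\mathbf G+a_jG_j\,dr\big)(X),
\]
with sums over $1\le j\le m$. Thus $(M[\bA'],D)$ is admissible. Now use H\"older's inequality and (a).

(c) Interpolate linearly between the two sets of data, with a parameter $\tau\in[0,1]$. The solutions are differentiable in $\tau$, and their derivatives solve the differentiated equations \cite[Chapter 2]{Kry}. Hence $\xi=\eta^{-1}\partial_\tau X$ satisfies $|\xi_t|\le1$ and
\[
d\xi=\Big(Db\,\xi+\frac{\tilde b-b}{\eta}\Big)dr+\Big(D\sigma_j\,\xi+\frac{\tilde\sigma_j-\sigma_j}{\eta}\Big)dB^j+\Big(D\beta_i\,\xi+\frac{\tilde\beta_i-\beta_i}{\eta}\Big)dW^i.
\]
Here the Jacobians are those of the interpolated coefficients, and all functions are evaluated at $X$. Since $\|D\beta\|_\cB\lesssim K$, the process $(1,\xi)$ is admissible, and so is $(1,\xi)\otimes M$. Finally, $M'=\partial_\tau M/(\eta[\nabla\bA]_0)$ starts at $0$ and solves
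\[
dM'=M'\,d\bA(X)+\xi^lM\,d\big(\partial_l\bA/[\nabla\bA]_0\big)(X).
\]
So $\|\xi_r\|_q+\|M'_r\|_q\lesssim1$, and we integrate over $\tau$. In (b) and (c) the claims are trivial if a denominator vanishes.
\end{proof}

\subsection{Passing to rough drivers}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
First let all coefficients be in $\cC^\infty$. The process $Z=(X,\log Y)$ solves an equation $dZ=\bar b(Z)\,dr+\bar\sigma_j(Z)\,dB^j+\bar\beta_i(Z)\,dW^{\nu,i}$ on $\R^{n+1}$ with coefficients in $\cC^\infty$. Let $\varphi^\nu_r$ be the flow of $dz=\bar\beta_i(z)\,dW^{\nu,i}$ from time $t$, and let $\psi^\nu_r$ be its inverse. By \cite[Section 11.2]{FV}, their spatial derivatives of orders $1,2,3$ are bounded uniformly in $\nu$, and both maps converge with these derivatives, locally uniformly, to the flow driven by $\bW$ and its inverse. By It\^o's formula, $\psi^\nu_r(Z_r)$ solves the It\^o equation with drift and diffusion coefficients
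\[
\big(D\psi^\nu_r\,\bar b+\tfrac12D^2\psi^\nu_r(\bar\sigma_j,\bar\sigma_j)\big)\circ\varphi^\nu_r,\qquad(D\psi^\nu_r\,\bar\sigma_j)\circ\varphi^\nu_r.
\]
These are uniformly bounded and Lipschitz, and they converge locally uniformly to limits that depend only on $\bW$. Hence $Z_r$ converges in probability. As $Y=M[(c,0,\gamma)]$, Theorem~\ref{thm:moments} and Lemma~\ref{lem:stab}(a) give convergence of $(X_r,Y_r)$ in $L^q$.

Now assume only \eqref{eq:H}. Let $(X^\eps,Y^\eps)$ correspond to the driver $W^\nu$ and the coefficients smoothed by $S_\eps$, and put $\bA^\eps=S_\eps(c,0,\gamma)$. The distance $\eta(\eps,\eps')$ of Lemma~\ref{lem:stab} between two smoothings tends to $0$ as $\eps,\eps'\to0$. By (b) and (c), for every $\delta\in(0,1]$ and uniformly in $\nu$,
\begin{multline*}
\|X^\eps_r-X^{\eps'}_r\|_q+\|Y^\eps_r-Y^{\eps'}_r\|_q\lesssim\big(1+[\nabla\bA^\delta]_0\big)\eta(\eps,\eps')\\
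+\varpi(x)\Big([\varpi^{-1}(\bA^\eps-\bA^\delta)]_0+[\varpi^{-1}(\bA^{\eps'}-\bA^\delta)]_0\Big).
\end{multline*}
The family $\bA^\eps$ is Cauchy for $[\varpi^{-1}\,\cdot\,]_0$, because $S_\eps c\to c$ boundedly and locally uniformly and $S_\eps\gamma\to\gamma$ in $\cB$. Letting $\eps,\eps'\to0$ and then $\delta\to0$, we see that $(X^\eps_r,Y^\eps_r)$ converges as $\eps\to0$, uniformly in $\nu$. For fixed $\nu$ the limit is the It\^o solution with the original coefficients. For fixed $\eps$ the limit in $\nu$ exists by the first part. So both iterated limits and the joint limit exist and agree.
\end{proof}

\subsection{Bounding higher derivatives}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\kappa=k+\theta$ with $k\in\N_0$ and $0\le\theta<1$, and let $J^kf=(\partial^af)_{|a|\le k}$.

\emph{Step 1: a formula for the derivatives.} Let $W$ be piecewise smooth, the coefficients in $\cC^\infty$, and $g$ smooth with compact support. Then $u$ is a classical solution with bounded spatial derivatives of all orders \cite[Chapter 2]{Kry}. Apply $\partial^a$, $|a|\le k$, to the equation. In the Leibniz expansion of $\partial^a(\sigma_j^l\sigma_j^{l'}\partial_l\partial_{l'}u)$, a term in which exactly one factor $\sigma$ is differentiated is a derivative of $\sigma$ times $\sigma_j\cdot\nabla$ of an entry of $J^ku$. A term in which both factors are differentiated contains at most $k$ derivatives of $u$. With $L_0=L-c$, the vector $v=J^ku$ therefore solves
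\[
-\partial_tv=L_0v+A_j(\sigma_j\cdot\nabla)v+A_0v+(\beta_i\cdot\nabla v+F_iv)\dot W^i.
\]
The entries of $A_0,\dots,A_m$ are fixed polynomials in $J^k(b,\sigma,c)$, and those of $F_i$ are fixed linear functions of $J^k(\beta,\gamma)$. Let $\bA$ be this tuple. By It\^o's formula $M_r[\bA]\,v(r,X_r)$ is a martingale, the term $A_j(\sigma_j\cdot\nabla)v$ being the covariation of the two factors. Hence
\begin{equation}\label{eq:jet}
J^ku(t,x)=E\big[M^x_T[\bA]\,J^kg(X^x_T)\big].
\end{equation}
Any $g\in\cC^k_\zeta$ is a limit in $\cC^k_{\zeta+1}$ of smooth functions with compact support. By Theorem~\ref{thm:moments} and Lemma~\ref{lem:stab}(a), the right hand sides of \eqref{eq:jet} then converge locally uniformly. So \eqref{eq:jet} holds for all $g\in\cC^k_\zeta$.

\emph{Step 2: uniform estimates.} Take an approximating sequence on $[t,T]$ as in Section~\ref{sec:repr}, and smooth the coefficients by $S_{1/\nu}$. This gives tuples $\bA^\nu$ with $[\bA^\nu]_\theta\lesssim1$, and functions $u^\nu$ that converge pointwise to $u$ by Theorem~\ref{thm:construction} and uniform integrability. In this step constants may depend on a bound for $\omega(t,T)$, but not on $\nu$. Let $\|g\|_{\cC^\kappa_\zeta}=1$. From \eqref{eq:jet} we get $|J^ku^\nu(t,x)|\lesssim\varpi^\zeta(x)$ and, for $|x-y|\le1$,
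\begin{equation}\label{eq:diff}
|J^ku^\nu(t,x)-J^ku^\nu(t,y)|\lesssim\varpi^\zeta(x)\|M^x_T-M^y_T\|_2+\|J^kg(X^x_T)-J^kg(X^y_T)\|_2,
\end{equation}
where $M=M[\bA^\nu]$. For any smooth $\bA'$ with $[\bA']_0\lesssim1$ and $\iota\in\{0,1\}$, Lemma~\ref{lem:stab}(b),(c) give
\begin{equation}\label{eq:K}
\|M^x_T-M^y_T\|_2\lesssim\varpi^\iota(x)\,[\varpi^{-\iota}(\bA^\nu-\bA')]_0+|x-y|\,[\nabla\bA']_0.
\end{equation}

Suppose $\theta>0$. Take $\iota=0$, $\eps=|x-y|$ and $\bA'=S_\eps\bA^\nu$. We have
\[
[\bA^\nu-S_\eps\bA^\nu]_0+\eps[\nabla S_\eps\bA^\nu]_0\lesssim\Big(\sum_{2^j\gtrsim1/\eps}2^{-j\theta}+\eps\sum_{2^j\lesssim1/\eps}2^{j(1-\theta)}\Big)[\bA^\nu]_\theta\lesssim\eps^\theta.
\]
Also $|J^kg(z)-J^kg(z')|\lesssim(\varpi^\zeta(z)+\varpi^\zeta(z'))|z-z'|^\theta$. By Lemma~\ref{lem:stab}(a),(c), the right hand side of \eqref{eq:diff} is thus $\lesssim\varpi^\zeta(x)|x-y|^\theta$.

Suppose $\theta=0$. The $A^\nu_j$ converge boundedly and locally uniformly, and the $F^\nu_i$ converge in $\cB$. So $(\bA^\nu)$ is Cauchy for $[\varpi^{-1}\,\cdot\,]_0$. Use \eqref{eq:K} with $\iota=1$ and $\bA'=\bA^{\nu\wedge\nu_0}$, where $\nu_0$ is large. In the last term of \eqref{eq:diff}, approximate $g$ in $\cC^k_{\zeta+1}$ as in Step 1 and use Lemma~\ref{lem:stab}(a),(c). It follows that the functions $J^ku^\nu(t,\cdot)$ are equicontinuous on compact sets.

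In both cases the Arzel\`a--Ascoli theorem shows that $u^\nu(t,\cdot)\to u(t,\cdot)$ locally in $\cC^k$, that $u(t,\cdot)\in\cC^\kappa_\zeta$, and that $\|u(t,\cdot)\|_{\cC^\kappa_\zeta}\lesssim1$.

\emph{Step 3: long intervals.} The approximating operators satisfy $P^\nu_{s,t}P^\nu_{t,r}=P^\nu_{s,r}$ by the Markov property. By Step 2, $P^\nu_{t,r}g\to P_{t,r}g$ locally uniformly and $|P^\nu_{t,r}g|\lesssim\varpi^\zeta$. With Theorem~\ref{thm:construction} and uniform integrability we obtain
\begin{equation}\label{eq:prop}
P_{s,t}P_{t,r}=P_{s,r}.
\end{equation}
Cut $[t,T]$ into at most $1+T-t+N(\bW;[t,T])$ intervals with $\omega\le2$, and apply Step 2 on each of them. This proves \eqref{eq:main}.
\end{proof}

\begin{remark}
For fractional Brownian motion with Hurst index $H>1/4$ and suitable $p>1/H$, the variable $\exp(CN)$ is integrable for every $C$ by \cite{CLL}. For this random driver, \eqref{eq:main} shows that $\|u(t,\cdot)\|_{\cC^\kappa_\zeta}$ has moments of all orders.
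\end{remark}

\subsection{Regular solutions}

\begin{proof}[Proof of Theorem~\ref{thm:wellposed}]
We claim that for some $\delta>0$, whenever $\omega(s,t)$ is small enough,
\begin{equation}\label{eq:local}
\Big\|P_{s,t}\phi-\phi-(t-s)L\phi-\sum_{1\le|w|\le\ell}\bW^w_{s,t}\Gamma_w\phi\Big\|_\infty\lesssim\omega(s,t)^{1+\delta}\|\phi\|_{\cC^\kappa}.
\end{equation}
On $[s,t]$ there are approximating sequences with $\|\bW^\nu\|^p_{\pvar}\lesssim\omega(s,t)$ (apply the statement of Section~\ref{sec:repr} to a dilation of $\bW$). By Theorem~\ref{thm:construction} it thus suffices to prove \eqref{eq:local} for smooth coefficients and piecewise smooth $W$, with uniform constants. Fix $x$ and put $\mu_r(\phi)=P_{s,r}\phi(x)$. Then $|\mu_r(\phi)|\lesssim\|\phi\|_\infty$, and
\begin{equation}\label{eq:forward}
\mu_{r'}(\phi)-\mu_r(\phi)=\int_r^{r'}\mu_\tau(L\phi)\,d\tau+\int_r^{r'}\mu_\tau(\Gamma_i\phi)\,dW^i_\tau.
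\end{equation}
Take $(r,r')=(s,t)$. If $p\ge2$, Lemma~\ref{lem:sewing} with $\rho\le\kappa-1$ shows that the last integral equals the sum in \eqref{eq:local} up to $O(\omega^{(\rho+1)/p}\|\phi\|_{\cC^\kappa})$. If $p<2$, then \eqref{eq:X} and \eqref{eq:Mholder} give $|\mu_{r'}(\psi)-\mu_r(\psi)|\lesssim\omega(r,r')^{1/2}\|\psi\|_{\cC^1}$. Young's inequality \eqref{eq:young} then gives the same conclusion with exponent $1/2+1/p$.

In both cases it follows that $|\mu_r(\psi)-\psi(x)|\lesssim\omega(s,r)^{1/p}\|\psi\|_{\cC^\kappa}$. Splitting $L\phi\in\cC^{\kappa-2}$ by $S_\eps$, we get for $r\in[s,t]$
\[
|\mu_r(L\phi)-L\phi(x)|\lesssim\big(\eps^{\kappa-2}+\omega(s,t)^{1/p}\eps^{-2}\big)\|\phi\|_{\cC^\kappa}.
\]
Choose $\eps^\kappa=\omega(s,t)^{1/p}$ and insert this into \eqref{eq:forward}. This proves \eqref{eq:local}.

Theorem~\ref{thm:main}, \eqref{eq:prop} and \eqref{eq:local} show that $u$ satisfies \eqref{eq:davie}. If $v$ is any solution, then $\|v_s-P_{s,t}v_t\|_\infty=o(\omega(s,t))$ by \eqref{eq:local}. For a partition $(t_i)$ of $[s,T]$ we obtain
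\[
\|v_s-P_{s,T}g\|_\infty\le\sum_i\big\|P_{s,t_i}(v_{t_i}-P_{t_i,t_{i+1}}v_{t_{i+1}})\big\|_\infty=o(1)\,\omega(s,T)
\]
as the mesh tends to zero.
\end{proof}

\section{Optimality}\label{sec:sharp}

For a piecewise smooth path $W$ in $\R^2$ with $W_0=0$, put
\[
I_Wf(x)=\int_0^1f(x+W^1_r)\,dW^2_r.
\]
Then $u(0,x)=\exp(I_Wf(x))$ in model (I), and $u(0,x)=\sin(x_2+I_Wf(x_1))$ in model (II). Apply Theorem~\ref{thm:construction} and the case $\kappa=0$ of Theorem~\ref{thm:main} to model (I) with $\pm f$. We find that, along an approximating sequence, $I_{W^\nu}f$ converges boundedly and pointwise to a continuous function $I_\bW f$, with $\|I_\bW f\|_\infty$ bounded on bounded sets of rough paths. In particular the limit defining $u$ exists in model (II) as well, for every $f\in\cB$.

In either model, a $\cC^\kappa$ bound on $u(0,\cdot)$ gives one on $I=I_\bW f$. In (I) take logarithms. In (II) evaluate at $x_2=0$ and $x_2=\pi/2$, and use $I'=\cos I\,(\sin I)'-\sin I\,(\cos I)'$. So it suffices to study $I_\bW f$. We measure H\"older rough paths by
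\[
\|\bW\|_*=\sup_{s<t}\ \max_{1\le|w|\le\ell}\ (t-s)^{-1/p}\,|\bW^w_{s,t}|^{1/|w|},
\]
and we identify piecewise linear paths with their lifts.

\subsection{Loops at one scale}

Let $\mathsf a$ and $\mathsf z_0$ be the unit segments in the first and second coordinate directions. Define by concatenation $\mathsf z_{j+1}=\mathsf a\,\mathsf z_j\,\mathsf a^{-1}\mathsf z_j^{-1}$, where an inverse is the path run backwards. Let $\Delta_\eps f=f(\cdot+\eps)-f$. By induction, the signature of $\mathsf z_j$ vanishes at the levels $1,\dots,j$, and
\[
\int_{\eps\mathsf z_j}f(x+z^1)\,dz^2=\eps\,\Delta^j_\eps f(x).
\]
For $0<\eps\le1$ put $\nu=\lceil\eps^{-p}\rceil$. Let $U^\eps$ run through the closed loop $\eps\mathsf z_\ell$ at constant speed on each interval $[i/\nu,(i+1)/\nu]$. Complete loops do not contribute to the signature up to level $\ell$. The remaining part of $U^\eps|_{[s,t]}$ has length $\lesssim\min(\eps,\eps^{1-p}(t-s))$. Therefore
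\begin{equation}\label{eq:loops}
|(\mathbf U^\eps)^w_{s,t}|\le\big(C_0\min(\eps,(t-s)^{1/p})\big)^{|w|},\qquad|w|\le\ell,
\end{equation}
with $C_0=C_0(p)$. This stays true if any of the loops are reflected by $z^2\mapsto-z^2$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(i)} and \textup{(iii)}]
We have $\|U^\eps\|_*\le C_0$ and $I_{U^\eps}f=\nu\eps\,\Delta_\eps^\ell f$, where $\nu\eps\ge\eps^{1-p}$. The assumption in (i) thus gives $\|\Delta^\ell_\eps f\|_{\cC^\kappa}\lesssim\eps^{p-1}$. Consequently
\[
\big\|\Delta_\eps^{\ell+\lfloor\kappa\rfloor+1}f\big\|_\infty\lesssim\eps^{\kappa+p-1},\qquad0<\eps\le1.
\]
The order of the difference exceeds $\kappa+p-1$, so this is the characterization of $B^{\kappa+p-1}_{\infty,\infty}$ by differences \cite[Section 2.5.12]{Tri}.

For (iii), let $W$ run $\nu$ times through $\pi\mathsf z_\ell$. As above, $\|W\|_*\lesssim\nu^{1/p}$, and so $N(\bW;[0,1])\lesssim\nu$. On the other hand $I_W\cos=\nu\pi(-2)^\ell\cos$.
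\end{proof}

\subsection{Loops at infinitely many scales}

Put $\mathsf m_V(\lambda)=\int_0^1\exp(\mathrm i\lambda V^1_r)\,dV^2_r$.

\begin{lemma}\label{lem:add}
Let $V$ be piecewise linear with $V_0=0$. For each $\eps$ one can reflect some loops of $U^\eps$ so that $V^\eps=V+U^\eps$ has the following properties as $\eps\to0$. Its lift converges uniformly to that of $V$, and
\[
\limsup\|V^\eps\|_*\le\|V\|_*\vee C_0,\qquad|\mathsf m_{V^\eps}(\pi/\eps)|\ge\eps^{1-p}-O(1).
\]
\end{lemma}

\begin{proof}
Constants may depend on $V$. Let $\tau=t-s$ and $\chi=\min(1,\eps\tau^{-1/p})$. Expand an iterated integral of $V^\eps$ of order $k\le\ell$ over $[s,t]$ multilinearly. In a term with $j$ differentials $dV$, first integrate out the differentials $dU^\eps$ between them. By \eqref{eq:loops} the term is
\[
\lesssim\tau^j(\tau^{1/p}\chi)^{k-j}=\tau^{k/p}\,\tau^{j(1-1/p)}\chi^{k-j}.
\]
The terms with $j<k$ are $O(\eps)$, which gives the uniform convergence. Distinguishing $\tau\le\eps$ from $\tau\ge\eps$, we see that $\min(\tau^{1-1/p},\chi)\le\eps^{1-1/p}$. Hence all terms with $0<j<k$, and at least one of the two terms with $j\in\{0,k\}$, are $O(\eps^{1-1/p}\tau^{k/p})$. The remaining term is at most $(\|V\|_*\vee C_0)^k\tau^{k/p}$. All this holds for any choice of reflections.

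Let $\lambda=\pi/\eps$. The integral against $dV^2$ contributes $O(1)$ to $\mathsf m_{V^\eps}(\lambda)$. In the integral against $dU^{\eps,2}$, freezing $V^1$ during one loop causes an error $O(\eps\lambda/\nu)=O(1/\nu)$. Thus
\[
\mathsf m_{V^\eps}(\lambda)=\eps(-2)^\ell\sum_{i=0}^{\nu-1}\pm\exp(\mathrm i\lambda V^1_{i/\nu})+O(1),
\]
with signs given by the reflections. By aligning either all real parts or all imaginary parts, we can make the modulus of the sum at least $\nu/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(ii)}]
Let $c_0=\pi^{1-p}/2$. Starting from the zero path and applying Lemma~\ref{lem:add} repeatedly, we choose piecewise linear paths $V_j$ and powers of two $\lambda_1<\lambda_2<\cdots$ such that the lifts of $V_j$ and $V_{j-1}$ are uniformly $2^{-j}$-close, and
\[
\|V_j\|_*<C_0+1,\qquad|\mathsf m_{V_j}(\lambda_i)|>c_0\lambda_i^{p-1}\quad\text{for all }i\le j.
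\]
At stage $j$ we take $\eps=\pi/\lambda_j$ with $\lambda_j$ large. The strict inequalities for $i<j$ persist because $\mathsf m_{V^\eps}(\lambda_i)\to\mathsf m_V(\lambda_i)$, the paths $V^\eps$ being an approximating sequence for $V=V_{j-1}$. The $V_j$ form an approximating sequence for a weakly geometric $1/p$-H\"older rough path $\bW$. Put
\[
f(x)=\sum_{j\ge1}a_j\lambda_j^{1-p-\kappa}\cos(\lambda_jx),\qquad
a_j=\begin{cases}j,&\kappa\notin\N,\\1/j,&\kappa\in\N.\end{cases}
\]
This function has the stated regularity and lies in $\cB$. By bounded convergence, the $2\pi$-periodic function $I_\bW f$ has its spectrum in $\{\pm\lambda_j\}$, and its Fourier coefficient at $\lambda_j$ has modulus at least $\frac12c_0a_j\lambda_j^{-\kappa}$.

Suppose that $I_\bW f\in\cC^\kappa$. Its Fourier coefficients are then $O(\lambda^{-\kappa})$, which is false if $\kappa\notin\N$. If $\kappa\in\N$, its $\kappa$th derivative is a bounded function with a lacunary Fourier series. By Sidon's theorem \cite[Chapter VI, Theorem 6.1]{Zyg}, such a series has absolutely summable coefficients. This contradicts $\sum_j1/j=\infty$.
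\end{proof}

\begin{remark}\label{rem:ito}
Let $\Gamma=0$, $L=\frac12\sigma_0(x_1)^2\partial_2^2+b_0(x_1)\partial_2+c(x_1)$ and $g=g_0(x_1)\exp(x_2)$. Then
\[
u(t,\cdot)=g\,\exp\big((T-t)(\tfrac12\sigma_0^2+b_0+c)\big).
\]
Take $\sigma_0,g_0\ge1$ and let three of the four functions be constant. Then $u(t,\cdot)$, $t<T$, is locally no smoother than the fourth.
\end{remark}

\begin{remark}\label{rem:gamma}
The statement of \cite[Theorem 1.1]{BBRRS} asks only for $c,\gamma\in\cC^k$. Its proof, which applies Corollary 3.3 there on an enlarged state space, uses $k+2$ derivatives of both. Theorem~\ref{thm:main} shows that $k$ derivatives of $c$ do suffice. Theorem~\ref{thm:sharp}(ii) shows that $k$ derivatives of $\gamma$ do not.
\end{remark}

\section{Regression}\label{sec:regression}

We apply Theorem~\ref{thm:main} to the pseudo-regression estimator of \cite[Section 4.1]{BBRRS}. Divide $[0,1]^n$ into $\mathsf S^n$ equal cubes. Let $\psi_1,\dots,\psi_{\mathsf K}$ be an $L^2$-orthonormal basis of the functions that are polynomials of degree at most $\lfloor\kappa\rfloor$ on each cube. Let $\mathcal U$ be uniform on $[0,1]^n$ and independent of $B$, and put $\mathcal V=g(X_T^{0,\mathcal U})Y_T^{0,\mathcal U}$. From $\mathsf M$ independent copies of $(\mathcal U,\mathcal V)$ form
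\[
\tilde v=\sum_{k=1}^{\mathsf K}\Big(\frac1{\mathsf M}\sum_{i=1}^{\mathsf M}\psi_k(\mathcal U_i)\mathcal V_i\Big)\psi_k.
\]
The samples are assumed exact; we do not analyse time discretization.

\begin{corollary}
Under the assumptions of Theorem~\ref{thm:main} with $\kappa>0$, the choice $\mathsf S=\lceil\mathsf M^{1/(2\kappa+n)}\rceil$ gives
\[
E\|\tilde v-u(0,\cdot)\|^2_{L^2([0,1]^n)}\le\exp\big(C(1+T+N(\bW;[0,T]))\big)\,\|g\|^2_{\cC^\kappa_\zeta}\,\mathsf M^{-2\kappa/(2\kappa+n)}.
\]
\end{corollary}

\begin{proof}
We argue as in \cite[Theorem 4.1]{BBRRS}. Each empirical coefficient is unbiased, with variance at most $\mathsf M^{-1}\sup_xE[\mathcal V^2\mid\mathcal U=x]$. This conditional moment is the solution with data $(g^2,2c,2\gamma)$ in place of $(g,c,\gamma)$, so \eqref{eq:main} bounds it. By Taylor's theorem the distance from $u(0,\cdot)$ to the span of the $\psi_k$ is $\lesssim\mathsf S^{-\kappa}\|u(0,\cdot)\|_{\cC^\kappa_\zeta}$. Since $\mathsf K\lesssim\mathsf S^n$, Pythagoras' theorem gives an error of order $\mathsf S^n/\mathsf M+\mathsf S^{-2\kappa}$.
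\end{proof}

\appendix

\section{Proof of Theorem~\ref{thm:moments}}\label{app}

We use the Frobenius norm. The process $\hat M=M\otimes M$ equals $M[\hat\bA]$ for a tuple with $[\hat\bA]_0\lesssim1$, and $|\hat M|=|M|^2$. By iterating this, it suffices to treat $q=2$. By the Markov property and submultiplicativity of the norm, it suffices to start at time $t_0$ and work on an interval $[t_0,t_1]$ with $\omega(t_0,t_1)\le h_0$. Here $h_0\le1$ will be chosen depending only on $p$, $K$ and the dimensions. All times below lie in $[t_0,t_1]$. Recall that $W$ is piecewise smooth. This makes the quantities we absorb finite, but implicit constants never depend on $\dot W$.

\subsection{The case $p\ge2$}

\begin{lemma}\label{lem:sewing}
Let $p\ge2$ and $p-1<\rho<\ell$. Let $G_i=\beta_i\cdot\nabla+F_i$ act on $\R^e$-valued functions, with $\|\beta_i\|_\cB,\|F_i\|_\cB\le K$. Let $\mu_r$ be linear functionals on $\cC^0(\R^n;\R^e)$ such that $r\mapsto\mu_r(\phi)$ is continuous, $|\mu_r(\phi)|\le K\|\phi\|_\infty$, and
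\begin{equation}\label{eq:weak}
\Big|\mu_t(\phi)-\mu_s(\phi)-\int_s^t\mu_r(G_i\phi)\,dW^i_r\Big|\le K(t-s)\|\phi\|_{\cC^2}.
\end{equation}
Put
\[
\Xi^i_{s,t}f=\sum_{0\le|w|\le\ell-1}\mu_s(G_wf)\,\bW^{wi}_{s,t},\qquad R^i_{s,t}f=\int_s^t\mu_r(f)\,dW^i_r-\Xi^i_{s,t}f.
\]
If $h_0$ is small enough, then
\[
|R^i_{s,t}f|\lesssim\omega(s,t)^{(\rho+1)/p}\|f\|_{\cC^\rho},\qquad|R^i_{s,t}f|\lesssim\omega(s,t)\|f\|_\cB.
\]
The constants and $h_0$ depend only on $p,\rho,K$ and the dimensions.
\end{lemma}

\begin{proof}
Since $\cB\subset\cC^{p-1}$ is an algebra, $G_i$ is bounded from $\cC^a$ to $\cC^{a-1}$ for $1\le a\le p$, and from $\cB^1$ to $\cB$. Write $\eps=\omega(s,t)^{1/p}$. Let $Q$ be the best constant in the first inequality, over all $i,s,t,f$.

\emph{Step 1: $Q$ is finite.} By \eqref{eq:weak}, $|\mu_t(\phi)-\mu_s(\phi)|\le C_W(t-s)\|\phi\|_{\cC^2}$, where $C_W$ depends on $\|\dot W\|_\infty$. Smoothing at scale $(t-s)^{1/2}$ gives the bound $C_W(t-s)^{1/2}\|\phi\|_{\cC^1}$. Also $|\bW^{wi}_{s,t}|\le C_W(t-s)^2$ if $|w|\ge1$. As $\rho>1$, we get $|R^i_{s,t}f|\le C_W(t-s)^{3/2}\|f\|_{\cC^\rho}$. Since $(\rho+1)/p<3/2$, this gives $Q<\infty$. It also shows that the Riemann sums of $\Xi^if$ converge to the integral.

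\emph{Step 2: the critical estimate.} We claim that
\begin{equation}\label{eq:critical}
|R^i_{s,t}f|\lesssim(1+Q)\,\eps^p\|f\|_\cB.
\end{equation}
By summation it suffices to consider a Littlewood--Paley block $f$ of frequency $\lambda\ge1$ with $\|f\|_\infty\le1$, and to prove the bound $(1+Q)\eps^p\lambda^{p-1}$. Such a block has $\|f\|_{\cC^a}\lesssim\lambda^a$.

If $\lambda\eps\le1$, then $|R^i_{s,t}f|\lesssim Q\eps(\lambda\eps)^\rho\le Q\eps(\lambda\eps)^{p-1}$, as required. In this case also $|\int_s^t\mu_r(f)\,dW^i_r|\lesssim(1+Q)/\lambda$. If $\lambda\eps>1$, cut $[s,t]$ into at most $2(\lambda\eps)^p$ intervals with $\omega\le\lambda^{-p}$. The integral is then $\lesssim(1+Q)\eps^p\lambda^{p-1}$. Moreover $|\Xi^i_{s,t}f|\lesssim\eps(\lambda\eps)^{\ell-1}\le\eps^p\lambda^{p-1}$. This proves \eqref{eq:critical}.

\emph{Step 3: expansions of $\mu$.} For $0\le k\le\ell-1$ put $\rho_k=\rho-(\ell-1-k)\in(k,k+1)$ and
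\[
\Theta^k_{s,t}f=\mu_t(f)-\sum_{0\le|w|\le k}\mu_s(G_wf)\,\bW^w_{s,t}.
\]
Let $\Lambda\ge1$ and $h_0\le\Lambda^{-p}$. We claim that, with a constant independent of $\Lambda$,
\begin{equation}\label{eq:Theta}
|\Theta^k_{s,t}f|\lesssim(\Lambda^\ell+\Lambda^{\rho-p}Q)\,\eps^{\rho_k}\|f\|_{\cC^{\rho_k}}.
\end{equation}
Let $\|f\|_{\cC^{\rho_k}}=1$, $\delta=\Lambda\eps\le1$ and $\phi=S_\delta f$. For $j\le k$ we have $\|f-\phi\|_{\cC^j}\lesssim\delta^{\rho_k-j}$. So $|\Theta^k_{s,t}(f-\phi)|\lesssim\delta^{\rho_k}\le\Lambda^\ell\eps^{\rho_k}$. By \eqref{eq:weak},
\[
\Theta^k_{s,t}\phi=O\big((t-s)\|\phi\|_{\cC^2}\big)+R^i_{s,t}(G_i\phi)+\sum_{k<|w|\le\ell}\mu_s(G_w\phi)\,\bW^w_{s,t}.
\]
As $p\ge2$ and $\rho_k<p$, we have $\|\phi\|_{\cC^2}\lesssim\|\phi\|_{\cB^1}\lesssim\delta^{\rho_k-p}$. By \eqref{eq:critical}, the first two terms are
\[
\lesssim(1+Q)\eps^p\delta^{\rho_k-p}\le(1+Q)\Lambda^{\rho-p}\eps^{\rho_k}.
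\]
Each term of the last sum is $\lesssim\delta^{\rho_k-|w|}\eps^{|w|}\le\eps^{\rho_k}$. This proves \eqref{eq:Theta}.

\emph{Step 4: sewing.} For $s\le r\le t$, Chen's relation gives
\[
(\Xi^i_{s,r}+\Xi^i_{r,t}-\Xi^i_{s,t})f=\sum_{0\le|w|\le\ell-1}\Theta^{\ell-1-|w|}_{s,r}(G_wf)\,\bW^{wi}_{r,t}.
\]
Here $\|G_wf\|_{\cC^{\rho-|w|}}\lesssim\|f\|_{\cC^\rho}$ and $\rho_{\ell-1-|w|}=\rho-|w|$. By \eqref{eq:Theta}, the right hand side is $\lesssim(\Lambda^\ell+\Lambda^{\rho-p}Q)\,\omega(s,t)^{(\rho+1)/p}\|f\|_{\cC^\rho}$. The exponent exceeds $1$, so the sewing lemma gives the same bound for $R^i_{s,t}f$. Hence $Q\le C(\Lambda^\ell+\Lambda^{\rho-p}Q)$. Since $\rho<p$, we can fix $\Lambda$ with $C\Lambda^{\rho-p}\le1/2$. Then $Q\lesssim1$, and \eqref{eq:critical} gives the second inequality.
\end{proof}

The lemma only concerns expectations. It yields a moment bound because $|M|^2$ is a linear function of $\hat M$ and also equals $|\hat M|$.

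\begin{proof}[Proof of Theorem~\ref{thm:moments} for $p\ge2$]
Let $\Pi=\sup_rE|M_r|^2<\infty$. Let $\mathbf e\in\R^e\otimes\R^e$ be the identity tensor, so that $\langle\mathbf e,\hat M\mathbf e\rangle=|M|^2$. Put
\[
\mu_r(\phi)=\Pi^{-1}E\big\langle\mathbf e,\hat M_r\phi(X_r)\big\rangle.
\]
Then $|\mu_r(\phi)|\le|\mathbf e|\,\|\phi\|_\infty$. It\^o's formula gives \eqref{eq:weak}, with a larger $K$, for $G_i=\beta_i\cdot\nabla+\hat F_i$. Indeed, the remaining drift is $\mu_r(L_0\phi+\hat A_j(\sigma_j\cdot\nabla)\phi+\hat A_0\phi)$. Take $\phi\equiv\mathbf e$, and apply the second inequality of Lemma~\ref{lem:sewing} to $f=\hat F_i\mathbf e$. Since $|\Xi^i_{s,t}f|\lesssim\omega(s,t)^{1/p}\|f\|_\cB$, we obtain
\[
E|M_r|^2\le|\mathrm{Id}|^2+Ch_0^{1/p}\,\Pi.
\]
For small $h_0$ it follows that $\Pi\le2|\mathrm{Id}|^2$.
\end{proof}

\subsection{The case $1<p<2$}

Now $B$ is rougher than $W$, and $\cB^1$ no longer controls two derivatives. We freeze the coefficients at an intermediate time scale and use the Gaussian law of $B$.

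Let $D$ be a path in a Banach space with $\|D_{r'}-D_r\|\le H\omega(r,r')^{1/2}$. As $1/2+1/p>1$, Young's inequality gives
\begin{equation}\label{eq:young}
\Big\|\int_s^t(D_r-D_s)\,dW^i_r\Big\|\lesssim H\,\omega(s,t)^{1/2+1/p}.
\end{equation}

Let $X$ start from any point $(s,x)$, and let $H<\infty$ be the constant of $X$ as a path in $L^4$. The Burkholder--Davis--Gundy inequality and \eqref{eq:young}, applied to $\beta(X)$, give $H\le C+Ch_0^{1/p}H$. So, for small $h_0$,
\begin{equation}\label{eq:X}
\|X_{r'}-X_r\|_4\lesssim\omega(r,r')^{1/2}.
\end{equation}
The frozen process $\bar X_r=x+\sigma(x)(B_r-B_s)+\beta(x)(W_r-W_s)$ satisfies the same bound. The difference is
\[
Z_r=X_r-\bar X_r=\int_s^rb(X)\,d\tau+\int_s^r(\sigma(X)-\sigma(x))\,dB+\int_s^r(\beta(X)-\beta(x))\,dW.
\]
If $\omega(s,t)\le h\le1$, the same two inequalities and \eqref{eq:X} give, on $[s,t]$,
\begin{equation}\label{eq:Z}
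\|Z_{r'}-Z_r\|_4\lesssim h^{1/2}\omega(r,r')^{1/2},\qquad\|Z_r\|_4\lesssim h.
\end{equation}
These bounds are uniform in the starting point. By the Markov property they also hold conditionally on the past $\mathcal F_s$ of $B$, with $x=X_s$.

Define the finite quantities
\[
\Pi_0=\sup_r\|M_r\|_2,\qquad\Pi_1=\sup_{r<r'}\frac{\|M_{r'}-M_r\|_2}{\omega(r,r')^{1/2}},\qquad\Pi=\Pi_0+\Pi_1.
\]

\begin{lemma}\label{lem:young}
For every matrix valued $f\in\cB$, the integral $\mathcal I_{s,t}=\int_s^tM_rf(X_r)\,dW^i_r$ satisfies $\|\mathcal I_{s,t}\|_2\lesssim\Pi\,\omega(s,t)^{1/p}\|f\|_\cB$.
\end{lemma}

\begin{proof}
By summing over Littlewood--Paley blocks, we may assume that $\|\nabla^jf\|_\infty\lesssim\lambda^j$ for $j=0,1,2$ and some $\lambda\ge1$. We must prove the bound $\Pi\lambda^{p-1}\omega(s,t)^{1/p}$. Put
\[
h=\lambda^{-\vartheta},\qquad\vartheta=4-p-2/p.
\]
For $1<p<2$ we have $p+2/p<3$ and $p+1/p>2$, that is, $1<\vartheta<p$. Hence
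\[
\lambda^{-2}\le\lambda^{-p}\le h\le1,\qquad h\lambda^{2-2/p}=\lambda^{p-2}.
\]

\emph{Step 1: short intervals.} Let $\omega=\omega(s,t)\le h$. Say that a path $D$ in $L^2$ has \emph{size} $a$ if, on $[s,t]$,
\[
\|D_r\|_2\lesssim a,\qquad\|D_{r'}-D_r\|_2\lesssim a\lambda\,\omega(r,r')^{1/2}.
\]
Cut $[s,t]$ into intervals with $\omega\le\lambda^{-2}$ and use \eqref{eq:young} on each. This gives
\begin{equation}\label{eq:size}
\Big\|\int_s^tD_r\,dW^i_r\Big\|_2\lesssim a\big(\omega^{1/p}+\omega\lambda^{2-2/p}\big)\lesssim a\,\omega^{1/p}(h\lambda^2)^{1-1/p}=a\lambda^{p-2}(\omega/h)^{1/p}.
\end{equation}
By \eqref{eq:X}, conditionally on $\mathcal F_r$, the path $Mf(X)$ has size $\Pi$. As $h^{-1/p}\le\lambda$, we obtain
\begin{equation}\label{eq:short}
\|\mathcal I_{s,t}\|_2\lesssim\Pi\lambda^{p-1}\omega(s,t)^{1/p}\qquad\text{if }\omega(s,t)\le h.
\end{equation}

\emph{Step 2: conditional means.} We claim that
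\begin{equation}\label{eq:mean}
\big\|E[\mathcal I_{s,t}\mid\mathcal F_s]\big\|_2\lesssim\Pi\lambda^{p-1}h\qquad\text{if }\omega(s,t)\le h.
\end{equation}
With $\bar X$ frozen at $(s,X_s)$, write
\[
M_rf(X_r)=(M_r-M_s)f(X_r)+M_s\big(f(X_r)-f(\bar X_r)\big)+M_sf(\bar X_r).
\]
Conditioning as before, the first term has size $\Pi h^{1/2}\le\Pi\lambda h$. For the second, $|f(X_r)-f(\bar X_r)|\lesssim\lambda|Z_r|$, and the increment of $f(X)-f(\bar X)$ over $[r,r']$ is
\[
\lesssim\lambda|Z_{r'}-Z_r|+\lambda^2|Z_r|\big(|X_{r'}-X_r|+|\bar X_{r'}-\bar X_r|\big).
\]
By \eqref{eq:X}, \eqref{eq:Z} and $\lambda h^{1/2}\ge1$, the second term also has size $\Pi\lambda h$. By \eqref{eq:size}, both terms contribute $\lesssim\Pi\lambda^{p-1}h$.

Given $\mathcal F_s$ and $X_s=x$, the mean of the integral of the third term is $M_s$ times
\begin{equation}\label{eq:frozen}
\int_s^t\psi\big(r-s,\,x+\beta(x)(W_r-W_s)\big)\,dW^i_r,\qquad\psi(\tau,y)=Ef(y+\sigma(x)B_\tau).
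\end{equation}
We have $|\psi|\lesssim1$, $|\nabla_y\psi|\lesssim\lambda$ and $|\partial_\tau\psi|\lesssim\min(\lambda^2,1/\tau)$. The bound $\lambda^2$ comes from It\^o's formula. The bound $1/\tau$ comes from differentiating the density of $B_\tau$ on $\R^m$, so it needs no ellipticity.

Cut $[s,t]$ into intervals with $\omega\le\lambda^{-p}$, and cut further at the times $s+2^j\lambda^{-2}$, $j\ge0$. The number of pieces is $\lesssim h\lambda^p+1+\log\lambda\lesssim h\lambda^p$, since $h\lambda^p=\lambda^{p-\vartheta}$ and $\vartheta<p$. On each piece, $W$ has $p$-variation $\lesssim1/\lambda$, and the integrand in \eqref{eq:frozen} has supremum and $p$-variation $\lesssim1$. As $2/p>1$, Young's inequality for two paths of finite $p$-variation bounds the integral over the piece by $C/\lambda$. So the integral in \eqref{eq:frozen} is $\lesssim h\lambda^{p-1}$, and \eqref{eq:mean} follows.

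\emph{Step 3: long intervals.} If $h\le\omega=\omega(s,t)\le1$, cut $[s,t]$ into at most $2\omega/h$ intervals $[s_j,s_{j+1}]$ on which the control is at most $h$. The variables $\mathcal I_{s_j,s_{j+1}}-E[\mathcal I_{s_j,s_{j+1}}\mid\mathcal F_{s_j}]$ are orthogonal. By \eqref{eq:short} and \eqref{eq:mean},
\[
\|\mathcal I_{s,t}\|_2\lesssim\Pi\lambda^{p-1}\big(\omega+(\omega/h)^{1/2}h^{1/p}\big)\lesssim\Pi\lambda^{p-1}\omega^{1/p},
\]
because $1/2<1/p<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moments} for $1<p<2$]
It\^o's isometry and Lemma~\ref{lem:young} with $f=F_i$ give
\[
\|M_t-M_s\|_2\lesssim\Pi_0\,\omega(s,t)^{1/2}+\Pi\,\omega(s,t)^{1/p}.
\]
Thus $\Pi_1\le C\Pi_0+Ch_0^{1/p-1/2}\Pi_1$. Also $\Pi_0\le|\mathrm{Id}|+h_0^{1/2}\Pi_1$. For small $h_0$ we conclude that
\begin{equation}\label{eq:Mholder}
\|M_t\|_2\lesssim1,\qquad\|M_t-M_s\|_2\lesssim\omega(s,t)^{1/2},
\end{equation}
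which completes the proof.
\end{proof}

\end{document}
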